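\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}

\title{Single-sum formulas and the enumeration of alternating sign matrices by their top rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karklinsky and Romik \cite{kr} expressed the number of alternating sign matrices with two given top rows as a double sum, and Colomo and Pronko \cite{cp} gave a $d$-fold integral for $d$ given rows. We reduce the double sum to a single ${}_3F_2$ sum. This proves the explicit formula conjectured by Fischer and Romik \cite{fr}, and along the way we prove a conjecture from \cite{kr}. We then express the $d$-row numbers, for every $d$, as a sum over matchings of products of two-row numbers. It follows that $\lfloor d/2\rfloor$ nested indefinite summations suffice, and we prove that fewer do not.
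\end{abstract}

\section{Introduction}

An \textbf{alternating sign matrix (ASM)} of order $n$ is an $n\times n$ matrix in which the non-zero entries of each row and of each column read $1,-1,1,\ldots,-1,1$. The sum of its first $d$ rows is the indicator vector of a set $\{i_1<\cdots<i_d\}$. The number of ASMs of order $n$ that begin with these same $d$ rows depends only on this set. It is called a \textbf{$d$-refined enumeration number} and is denoted by $A_{n,i_1,\ldots,i_d}$. It is also the number of monotone triangles with bottom row $\{1,\ldots,n\}\setminus\{i_1,\ldots,i_d\}$ (see \cite{fr}), and so
\begin{equation}\label{eq:odd}
A_{n,i_1,\ldots,i_d}=A_{n+1,i_1,\ldots,i_d,n+1}.
\end{equation}
The cases $d=0$ and $d=1$ are given by Zeilberger's theorems \cite{z1,z2}:
\begin{equation}\label{eq:zeil}
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad
A_{n,k}=A_{n-1}\frac{(n+k-2)!\,(2n-1-k)!}{(2n-2)!\,(k-1)!\,(n-k)!}.
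\end{equation}
We put $A_0=1$, and $A_{n,k}=0$ unless $1\le k\le n$.

The case $d=2$ was first studied by Fischer and Romik \cite{fr}. They completed the numbers $A_{n,i,j}$ to a square array of \textbf{extended numbers}, by setting $\hat A_{n,i,j}=A_{n,i,j}$ for $i<j$ and
\begin{equation}\label{eq:ext}
\hat A_{n,i,j}=\sum_{j\le p<q\le n}(-1)^{i+q+1}
\left(\binom{p-j+1}{q-i}_{\!+}-\binom{p-j-1}{q-i-1}_{\!+}\right)A_{n,p,q}
\end{equation}
for $i\ge j$. Here $\binom ab_+$ is $\binom ab$ if $0\le b\le a$, and $0$ otherwise. They also conjectured a formula for $\hat A_{n,i,j}$ involving harmonic numbers, which we recall in Section~\ref{sec:two}. Karklinsky and Romik \cite{kr} then proved a different formula,
\begin{equation}\label{eq:kr}
A_{n,i,j}=\sum_{p=0}^{n-j}\sum_{q=0}^p(-1)^q\binom pq X_n(i+q,j+p)\qquad(1\le i<j\le n),
\end{equation}
where
$$X_n(s,t)=\frac{A_{n-1,t}(A_{n,s+1}-A_{n,s})-A_{n-1,s}(A_{n,t+1}-A_{n,t})}{A_{n-1}},$$
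and conjectured that it gives the extended numbers as well. Fischer \cite{f1} found another double sum. For general $d$, Colomo and Pronko \cite{cp} (see also \cite{cdp}) obtained a $d$-fold contour integral, whose integrand has $\binom d2$ denominators coupling the variables. For $d=2$, expanding the single denominator gives \eqref{eq:kr}. Refinements involving the other sides of the matrix are treated in \cite{ar,behrend,f2}.

Our first result removes one of the summations in \eqref{eq:kr}. We write $(x)_r=x(x+1)\cdots(x+r-1)$.

\begin{thm}\label{thm:single}
For $n\ge3$ let
\begin{gather*}
\kappa_n=\frac{A_{n-1}}{(3n-5)!\,(n-2)!},\qquad
\beta_n(i)=\frac{(2n-2-i)!\,(n+i-3)!}{(i-1)!\,(n-i)!},\\
P_{n,i,j}=(n+j-i-1)(n+j-i-2)-(n-i)(j-1),\\
T_{n,i,j}=\sum_{r\ge0}\frac{(1-i)_r\,(j-n)_r}{(n-1)_r\,(n+j-i-2)_{r+1}}.
\end{gather*}
For all $1\le i,j\le n$ with $i-j\le n-3$, and in particular for all $i<j$,
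\begin{equation}\label{eq:single}
\hat A_{n,i,j}=\kappa_n\,\beta_n(i)\,\beta_n(j)\,\big(n+j-i-1-P_{n,i,j}\,T_{n,i,j}\big).
\end{equation}
\end{thm}

The sum $T_{n,i,j}$ has $\min(i,n+1-j)$ non-zero terms, all of them positive. For example, $A_{5,2,4}=16\big(6-21(\frac15+\frac1{120})\big)=26$. The three entries left out, at $(n-1,1)$, $(n,1)$ and $(n,2)$, were evaluated in \cite{fr}. We also settle the two conjectures mentioned above.

\begin{thm}\label{thm:conj}
{\rm(a)} Conjecture 2 of \cite{kr} is true: the right-hand side of \eqref{eq:kr} equals $\hat A_{n,i,j}$ for all $1\le i,j\le n$.

{\rm(b)} Conjecture 4 of \cite{fr} is true.
\end{thm}

Next we show that no new sum appears when more rows are prescribed. For $n\ge3$ define the power series
\begin{equation}\label{eq:defF}
F_n(x,y)=\sum_{i,j=1}^n\hat A_{n,i,j}\,x^{n-i}y^{n-j}-A_{n-1}\frac{y^n(1-x+x^2)}{1-y+xy}.
\end{equation}
A \textbf{matching} of $\{1,\ldots,d\}$ is a set of disjoint pairs $(a,b)$ with $1\le a<b\le d$. It is \textbf{perfect} if it covers every point.

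\begin{thm}\label{thm:wick}
For each $m\ge2$ there are Laurent polynomials $p_M(z_1,\ldots,z_{2m})$, indexed by the perfect matchings $M$ of $\{1,\ldots,2m\}$ and independent of $n$, such that for all $1\le i_1<\cdots<i_{2m}\le n$,
$$
A_{n,i_1,\ldots,i_{2m}}=\frac1{A_{n-m}^{\,m-1}}\,
\big[z_1^{n-i_1}\cdots z_{2m}^{n-i_{2m}}\big]
\sum_M p_M\prod_{(a,b)\in M}F_{n-m+1}(z_a,z_b).
$$
For $m=2$ one may take
\begin{equation}\label{eq:four}
\begin{aligned}
p_{13|24}&=-p_{12|34}=(z_1-z_4)(1-z_2+z_2z_3),\\
p_{14|23}&=p_{12|34}+(z_1-z_2)(z_3-z_4).
\end{aligned}
\end{equation}
\end{thm}

The $p_M$ are constructed in Section~\ref{sec:phi}. An odd number of rows is covered through \eqref{eq:odd}. For instance, putting $z_4=0$ in \eqref{eq:four} gives, for $i<j<k$,
\begin{multline*}
A_{n-1}A_{n,i,j,k}=A_{n-1,i}\,A_{n,j-1,k}-A_{n-1,i-1}\,A_{n,j,k}\\
-U(i,j-1,k-1)+U(i,j,k-1)-U(i,j,k),
\end{multline*}
where $U(i,j,k)=\hat A_{n,i,j}A_{n-1,k}-\hat A_{n,i,k}A_{n-1,j}+\hat A_{n,j,k}A_{n-1,i}$. So single sums suffice for three rows as well.

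Finally we determine how many summations are needed. Consider functions of the integer tuples $(n,i_1,\ldots,i_d)$ with $1\le i_1<\cdots<i_d\le n$. We allow a function to be undefined on the zero set of a non-zero polynomial, and we identify functions that agree outside such a set. This gives a vector space over the field $\FF=\mathbb C(n,i_1,\ldots,i_d)$. The shift $E$, which adds $1$ to every $i_a$, acts on it bijectively. Let $\HH_{-1}=0$, and let $\HH_r$ be the $\FF$-span of all functions $\phi$ such that
$$E\phi-\rho\,\phi\in\HH_{r-1}\quad\text{for some non-zero }\rho\in\FF.$$
The \textbf{depth} of $\phi$ is the least $r$ with $\phi\in\HH_r$. Thus $\HH_0$ consists of the finite sums of hypergeometric terms in $x=i_1$, with arbitrary constant factors depending on $n$ and the differences $i_b-i_a$. The space $\HH_r$ contains all nested indefinite sums
$$t_0(x)\sum_{x_1<x}t_1(x_1)\cdots\sum_{x_r<x_{r-1}}t_r(x_r)$$
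of such terms, that is, the d'Alembertian expressions of Abramov and Petkov\v sek \cite{ap} with $r$ summation signs.

\begin{thm}\label{thm:depth}
Let $d\ge2$ and $N=n+1-\lfloor d/2\rfloor$.

{\rm(a)} There are rational functions $R_L\in\FF$, indexed by the matchings $L$ of $\{1,\ldots,d\}$, and a non-zero factor $\gamma_n$, such that outside the zero set of a non-zero polynomial
\begin{equation}\label{eq:normal}
A_{n,i_1,\ldots,i_d}=\gamma_n\prod_{c=1}^d\beta_N(i_c)\sum_L R_L\prod_{(a,b)\in L}T_{N,i_a,i_b}.
\end{equation}
Moreover $R_L\ne0$ whenever $|L|=\lfloor d/2\rfloor$.

{\rm(b)} The depth of $A_{n,i_1,\ldots,i_d}$ is exactly $\lfloor d/2\rfloor$.
\end{thm}

In particular, no finite sum of hypergeometric terms gives $A_{n,i,j}$, so the remaining summation in Theorem~\ref{thm:single} cannot be removed. For $d\ge4$, part (b) concerns nested indefinite sums only. It does not exclude a representation by fewer definite sums.

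We prove Theorem~\ref{thm:single} from the recurrence behind \eqref{eq:kr}. Theorem~\ref{thm:wick} comes from a partial fraction expansion of the Colomo--Pronko integrand. It rests on the threefold symmetry of square ice at the combinatorial point, which Stroganov \cite{stroganov} used for the refined enumeration. The result is analogous to the factorization of multiple integrals for spin chains discovered by Boos and Korepin \cite{bk}. The related integral for ASMs with a frozen corner was recently turned into a Pfaffian by Liao \cite{liao}.

\section{The extended numbers and their generating function}\label{sec:ext}

Consider arrays $\phi(i,j)$, $1\le i,j\le n$, taken to be $0$ outside this square, and let
$$\D\phi(i,j)=\phi(i,j)-\phi(i,j+1)+\phi(i+1,j+1).$$
On the square this operator is invertible, with
$$\D^{-1}\phi(i,j)=\sum_{p\ge q\ge0}(-1)^q\binom pq\phi(i+q,j+p).$$
Let $A^+(i,j)$ be $A_{n,i,j}$ for $i<j$ and $0$ otherwise. By \eqref{eq:kr}, $\D A^+$ agrees with $X_n$ for $i<j$. It vanishes for $i>j$, and $X_n$ is antisymmetric. Hence $X_n=\D A^+-(\D A^+)^{\mathsf T}$ on the square, where $\mathsf T$ denotes transposition, and
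$$\D^{-1}X_n=A^+-\D^{-1}(\D A^+)^{\mathsf T}.$$
The number $A_{n,p,q}$ enters $(\D A^+)^{\mathsf T}$ at $(q,p)$, $(q-1,p)$ and $(q-1,p-1)$, with signs $+,-,+$. For $i\ge j$ its coefficient in $\D^{-1}X_n(i,j)$ is therefore
$$(-1)^{i+q+1}\left(\binom{p-j}{q-i}_{\!+}+\binom{p-j}{q-i-1}_{\!+}-\binom{p-j-1}{q-i-1}_{\!+}\right).$$
This is $0$ for $p<j$, and for $p\ge j$ it is the coefficient in \eqref{eq:ext}, by Pascal's rule. We conclude that
\begin{equation}\label{eq:rec}
\hat A_{n,i,j}-\hat A_{n,i,j+1}+\hat A_{n,i+1,j+1}=X_n(i,j)\qquad(1\le i,j\le n),
\end{equation}
which is Theorem~\ref{thm:conj}(a). \qed

\medskip
One can also obtain \eqref{eq:rec} by combining \eqref{eq:kr} with an antisymmetry relation noted by Fischer \cite[Section 1.4]{f2}. We will need it in the following form.

\begin{lem}\label{lem:gf}
For $n\ge3$ we have $\displaystyle(1-y+xy)F_n(x,y)=\sum_{i,j=0}^nX_n(i,j)x^{n-i}y^{n-j}$.
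\end{lem}

\begin{proof}
Multiplying the polynomial in \eqref{eq:defF} by $1-y+xy$ produces the coefficients $\D\hat A(i,j)$, $0\le i,j\le n$. For $i,j\ge1$ we use \eqref{eq:rec}. For $i=0$ and $j\ge1$ we have $\D\hat A(0,j)=\hat A_{n,1,j+1}=A_{n-1,j}=X_n(0,j)$. For $j=0$ we use the first column, which by \cite[Eq.~(9) and Theorem 2]{fr} is
$$\hat A_{n,i,1}=A_{n-1}\delta_{i,n-1}-\sum_{r<i}A_{n-1,r}\qquad(1\le i\le n).$$
Since $X_n(i,0)=-A_{n-1,i}$, this gives
$$\D\hat A(i,0)=X_n(i,0)+A_{n-1}(\delta_{i,n}-\delta_{i,n-1}+\delta_{i,n-2}).$$
The extra terms are cancelled by the second term of \eqref{eq:defF}.
\end{proof}

\section{Evaluation of $\hat A_{n,i,j}$}\label{sec:two}

Fix $n\ge3$, which we drop from the subscripts of $\beta$, $P$ and $T$. Let $1\le i,j\le n$ with $i-j\le n-3$, and put
\begin{gather*}
k=n-1,\qquad u=n-1-i,\qquad v=j-1,\qquad e=u+v\ge1,\\
\xi=k^2-u^2=i(2n-2-i),\qquad \eta=k^2-v^2=(n-j)(n+j-2).
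\end{gather*}
We first claim that
\begin{equation}\label{eq:contig}
\begin{aligned}
e(2n-2-j)\,T_{i,j}&=\eta\,T_{i,j+1}+n-2,\\
e(n+i-2)\,T_{i+1,j+1}&=\xi\,T_{i,j+1}+n-2.
\end{aligned}
\end{equation}
All three series terminate. If $t_r$ and $t_r'$ are the $r$th terms of $T_{i,j}$ and $T_{i,j+1}$, then
$$(j-n)t_r'=\frac{e(j-n+r)}{e+r+1}\,t_r,\qquad (n-1+r)t_{r+1}=\frac{(1-i+r)(j-n+r)}{e+r+1}\,t_r.$$
Since $n+j-2=(e+r+1)-(1-i+r)$, it follows that
$$e(2n-2-j)t_r-\eta\,t_r'=e\big((n-2+r)t_r-(n-1+r)t_{r+1}\big).$$
The sum over $r$ telescopes to $e(n-2)t_0=n-2$, which gives the first relation. The second is its image under the substitution $(i,j)\mapsto(n+1-j,n+1-i)$, which leaves $T$ unchanged. For later use we record the result of eliminating $T_{i,j+1}$:
\begin{equation}\label{eq:diag}
(n+i-2)\,\eta\,T_{i+1,j+1}-(2n-2-j)\,\xi\,T_{i,j}=(n-2)(n-i-j).
\end{equation}

Let $C(i,j)$ be the right-hand side of \eqref{eq:single}, with $\beta(n+1)=0$. We will show that $\D C(i,j)=X_n(i,j)$. Put
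$$\omega(i)=\frac{(2n-3-i)!\,(n+i-3)!}{i!\,(n-i)!},$$
so that $\beta(i)=i(2n-2-i)\omega(i)$ and $\beta(i+1)=(n-i)(n+i-2)\omega(i)$. From \eqref{eq:zeil} we get $\kappa_n=A_{n-2}/\big((2n-3)!\,(2n-4)!\big)$ and
\begin{equation}\label{eq:omega}
\begin{aligned}
A_{n-1,i}&=\frac{A_{n-2}}{(2n-4)!}\,i(n-i)\,\omega(i),\\
\frac{A_{n,i+1}-A_{n,i}}{A_{n-1}}&=\frac{(n+i-2)(2n-2-i)(n-2i)}{2\,(2n-3)!}\,\omega(i).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:side1}
\frac{X_n(i,j)}{\kappa_n\omega(i)\omega(j)}=Y(u,v)+Y(v,u),
\end{equation}
where $Y(u,v)=\frac12(v+1)(k-v)(k+u)(2k-1-u)(2u+1-k)$. On the other hand,
\begin{align*}
\frac{\D C(i,j)}{\kappa_n\omega(i)\omega(j)}
={}&\xi(v+1)(2n-2-j)(e+1-P_{i,j}T_{i,j})\\
&-\xi\eta\,(e+2-P_{i,j+1}T_{i,j+1})\\
&+\eta(u+1)(n+i-2)(e+1-P_{i+1,j+1}T_{i+1,j+1}).
\end{align*}
Here $P_{i,j}=e(e+1)-(u+1)v$ and $P_{i+1,j+1}=e(e+1)-u(v+1)$, so that
$$(v+1)P_{i,j}+(u+1)P_{i+1,j+1}=e\big((e+1)(e+2)-(u+1)(v+1)\big)=eP_{i,j+1}.$$
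Consequently $T_{i,j+1}$ cancels when we substitute \eqref{eq:contig}. Using $\xi v+\eta u=e(k^2-uv)$, we are left with
\begin{multline}\label{eq:side2}
(e+1)\big((v+1)(k-v)\xi+(u+1)(k-u)\eta\big)-(e+2)\xi\eta\\
+(k-1)(u+1)(v+1)(k^2-uv).
\end{multline}
Both \eqref{eq:side1} and \eqref{eq:side2} are polynomials in $u$ of degree at most $3$, in which $u^3$ has coefficient $-(v+1)(k-v)$. At $u=k$ both equal $k(k^2-1)(v+1)(k-v)$, and at $u=-1$ both equal the negative of this. At $u=-k$ both equal
$$k(1-k)(k+v)(2k-1-v)(2v+1-k).$$
So they coincide, and $C$ satisfies \eqref{eq:rec} whenever $i-j\le n-3$. This inequality is inherited by $(i,j+1)$ and $(i+1,j+1)$, and both $C$ and $\hat A$ vanish when an index is $n+1$. Downward induction on $j$ now proves Theorem~\ref{thm:single}. \qed

\medskip
Conjecture 4 of \cite{fr} asserts, for the same pairs $(i,j)$, that \eqref{eq:single} holds with $-T_{n,i,j}$ replaced by
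\begin{multline}\label{eq:S}
S_{n,i,j}=\lim_{y\to j}\sum_{k=0}^{i-1}\Bigg(
\frac{\binom{3k-3y+4}{k}\binom{2y+i-2k-5}{i-1-k}}{\binom{k-y+i}{i-1}(k-y+3-n)}\\
-\frac{\binom{3k-3i+4}{k}\binom{2i+y-2k-5}{i-1-k}(i-1-k)}{\binom{k-i+y}{i}(k-i+3-n)\,i}\Bigg).
\end{multline}
Here $k$ is now a summation index. This is the second of the two forms of $S_{n,i,j}$ given in \cite{fr}. The first, with harmonic numbers, arises by taking the constant term of each fraction in its Laurent expansion at $y=j$.

We show that the sum in \eqref{eq:S} is the partial fraction expansion of $-T_{n,i,y}$ in $n$. For non-integer $y$, the function $T_{n,i,y}$ is rational in $n$ and vanishes at infinity. It has at most simple poles, at $n=k-y+3$ for $0\le k\le i-1$ and at $n=k-i+3$ for $0\le k\le i-2$. Put $l=i-1-k$. In both cases only the terms with $r\ge l$ contribute to the residue, and they can be summed by the Chu--Vandermonde formula ${}_2F_1(-k,b;c;1)=(c-b)_k/(c)_k$. The residue at $n=k-y+3$ is
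\begin{multline*}
\frac{(1-i)_l\,(y-n)_l}{(-1)^l\,l!\,(n-1)_l}\ {}_2F_1(-k,\,y-n+l;\,n-1+l;\,1)\\
=\binom{i-1}{k}\frac{(2y-k-3)_l\,(2k-3y+5)_k}{(k-y+2)_{i-1}},
\end{multline*}
and the residue at $n=k-i+3$ is
\begin{multline*}
\frac{(1-i)_l\,(y-n)_l}{(-1)^{l-1}(l-1)!\,(n+y-i-2)_{l+1}}\ {}_2F_1(-k,\,y-n+l;\,n+y-i+l-1;\,1)\\
=-l\binom{i-1}{k}\frac{(y+i-k-3)_l\,(2k-3i+5)_k}{(k+y-2i+1)_i}.
\end{multline*}
Since $(x)_r=r!\binom{x+r-1}{r}$, these are exactly the coefficients of $1/(k-y+3-n)$ and $1/(k-i+3-n)$ in \eqref{eq:S}. So the sum equals $-T_{n,i,y}$. This is continuous at $y=j$, because $n+j-i-2\ge1$. Hence $S_{n,i,j}=-T_{n,i,j}$, and Theorem~\ref{thm:conj}(b) follows. \qed

\section{Square ice and the $d$-refined enumeration}\label{sec:ice}

Let
$$h_n(z)=\frac1{A_{n-1}}\sum_{k=1}^nA_{n,k}z^{k-1},\qquad \ell_{ab}=1-z_b+z_az_b.$$
The number $A_{n,i_1,\ldots,i_d}$ is the partition function of square ice, with all weights equal to $1$, on the lowest $n-d$ rows of the domain wall lattice. For these weights the integral formula of \cite[Section 4]{cp} reads as follows. (We count columns from the left, and normalize $h_n$ at $z=0$ instead of $z=1$.)

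\begin{thm}[Colomo--Pronko \cite{cp}]\label{thm:cp}
For $1\le i_1<\cdots<i_d\le n$,
$$A_{n,i_1,\ldots,i_d}=A_{n-d}\,\big[z_1^{n-i_1}\cdots z_d^{n-i_d}\big]\,
\frac{\det\big(z_a^{d-k}(1-z_a)^{k-1}h_{n-d+k}(z_a)\big)_{a,k=1}^d}{\prod_{a<b}\ell_{ab}}.$$
\end{thm}

To transform the determinant we use a three-term recurrence. It is a contiguous relation for Gauss's hypergeometric function and is not new, but we include a short proof. Let
$$\sigma(z)=1-\tfrac32z-\tfrac32z^2+z^3,\qquad
\theta_n=\frac{A_nA_{n-2}}{A_{n-1}^2}=\frac{3(3n-2)(3n-4)}{4(2n-1)(2n-3)}.$$

\begin{lem}\label{lem:three}
For $n\ge2$ we have $(1-z)^2h_{n+1}=\sigma h_n+\theta_nz^2h_{n-1}$.
\end{lem}

\begin{proof}
For $n=2$ use $h_1=1$, $h_2=1+z$ and $h_3=1+\frac32z+z^2$. For $n\ge3$, let $\epsilon_k$ be the coefficient of $z^k$ in the difference of the two sides. The $h_n$ are palindromic, so $\epsilon_k=\epsilon_{n+2-k}$. Substituting
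$$h_n=1+\frac n2z+\frac{(n-2)n(n+1)}{4(2n-3)}z^2+\frac{(n-3)n(n+1)(n+2)}{24(2n-3)}z^3+\cdots$$
gives $\epsilon_k=0$ for $k\le3$, and hence also for $k\ge n-1$. This settles $n\le5$. By \eqref{eq:zeil}, the coefficient of $z^k$ in $h_n$ is $(k+1)_{n-1}(n-k)_{n-1}/(2n-2)!$ throughout the range $1-n\le k\le2n-2$. So for $4-n\le k\le2n-2$ the number $\epsilon_k$ is a polynomial in $k$ of degree at most $2n-2$. For $n\ge6$ we have found $2n$ zeros in this range, so the polynomial vanishes.
\end{proof}

Put $\nu(z)=z(1-z)$ and $\tau=\sigma/\nu$, and abbreviate $\nu_a=\nu(z_a)$, $\tau_a=\tau(z_a)$. Multiplying out shows that
\begin{equation}\label{eq:delta}
\Delta_{ab}:=\nu_a\nu_b(\tau_b-\tau_a)=(z_a-z_b)\,\ell_{ab}\,\ell_{ba}.
\end{equation}
In particular $\tau$ is invariant under the map $z\mapsto1-1/z$, which has order three.

Let $f_a,g_a$ be indeterminates. For a set $K$ of $2r$ indices, let $V_K$ be the determinant whose rows, for $a\in K$ in increasing order, are
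$$\nu_a^{r-1}\big(f_a,\ g_a,\ -\tau_af_a,\ \tau_ag_a,\ \ldots,\ (-\tau_a)^{r-1}f_a,\ \tau_a^{r-1}g_a\big).$$
It is a polynomial. Define
$$\Phi_K=\frac{V_K}{\prod_{a<b\text{ in }K}\ell_{ab}},\qquad \Phi_\emptyset=1,\qquad \Phi=\Phi_{\{1,\ldots,2m\}}.$$
For a pair $a<b$ this is $\Phi_{ab}=[ab]/\ell_{ab}$, where $[ab]=f_ag_b-g_af_b$.

\begin{lem}\label{lem:phi}
Let $1\le i_1<\cdots<i_{2m}\le n$ and $N=n-m+1\ge3$. Substitute $f_a=f(z_a)$ and $g_a=g(z_a)$, where $f(z)=A_{N-2}\,zh_{N-1}(z)$ and $g(z)=(1-z)h_N(z)$. Then $\Phi_{ab}=F_N(z_a,z_b)$, and
$$A_{n,i_1,\ldots,i_{2m}}=A_{N-1}^{1-m}\,\big[z_1^{n-i_1}\cdots z_{2m}^{n-i_{2m}}\big]\,\Phi.$$
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:fg}
f(z)=\sum_iA_{N-1,i}\,z^{N-i},\qquad g(z)=-\sum_i\frac{A_{N,i+1}-A_{N,i}}{A_{N-1}}\,z^{N-i},
\end{equation}
so the first claim is Lemma~\ref{lem:gf}.

The columns in Theorem~\ref{thm:cp} are $\phi_l=z^{n-l}(1-z)^{l-n+2m-1}h_l$ for $N-m\le l\le N+m-1$. The middle two are $\phi_{N-1}=\nu^{m-1}f/A_{N-2}$ and $\phi_N=\nu^{m-1}g$. Lemma~\ref{lem:three} says that $\phi_{l+1}=\tau\phi_l+\theta_l\phi_{l-1}$. By induction on $k$, modulo the span of the $\tau^t\phi_{N-1}$ and $\tau^t\phi_N$ with $t<k$,
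$$\phi_{N+k}\equiv\tau^k\phi_N,\qquad \phi_{N-1-k}\equiv\frac{(-\tau)^k\phi_{N-1}}{\theta_{N-1}\cdots\theta_{N-k}}.$$
Column operations and an even permutation of the columns therefore turn the determinant into a multiple of $V_{\{1,\ldots,2m\}}$. Including the prefactor $A_{n-2m}=A_{N-m-1}$, the multiplier is
$$\frac{A_{N-m-1}}{A_{N-2}^m}\prod_{k=1}^{m-1}\frac{A_{N-2}\,A_{N-k-1}}{A_{N-1}\,A_{N-k-2}}=A_{N-1}^{1-m},$$
as claimed.
\end{proof}

\section{Evaluation of $\Phi$}\label{sec:phi}

In this section $f_a$ and $g_a$ are again indeterminates. Let $a<b$, and let $\phi$ be a rational function with at most a simple pole along $\ell_{ab}=0$. Its principal part there is
$$\Pi_{ab}\phi=\frac1{\ell_{ab}}\,(\ell_{ab}\phi)\Big|_{z_a=1-1/z_b},$$
and $\phi-\Pi_{ab}\phi$ has no pole along $\ell_{ab}=0$. The next lemma shows that in a principal part of $\Phi_K$, all other denominators $\ell$ involving $a$ or $b$ cancel. This is the reason why only matchings appear.

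\begin{lem}\label{lem:res}
Let $|K|=2r$, let $a<b$ be in $K$, and let $K'=K\setminus\{a,b\}$. Then
$$\Pi_{ab}\Phi_K=\Phi_{ab}\,\Phi_{K'}\,z_b^{1-r}\prod_{c\in K'}w_{ab}(c),\qquad
w_{ab}(c)=\begin{cases}z_b-z_c&c<a,\\-\ell_{bc}&a<c<b,\\ \ell_{cb}&b<c.\end{cases}$$
\end{lem}

\begin{proof}
At $z_a=1-1/z_b$ we have
$$\tau_a=\tau_b,\qquad \nu_a=-\nu_b/z_b^3,\qquad \ell_{ac}=(z_b-z_c)/z_b,\qquad \ell_{ca}=\ell_{bc}/z_b.$$
Move rows $a$ and $b$ of $V_K$ to the top. This produces a sign $\varepsilon$, with one factor $-1$ for each $c\in K'$ between $a$ and $b$. By column operations, replace each power $\tau^k$ with $k\ge1$ by $(\tau-\tau_b)\tau^{k-1}$. The first two rows now vanish outside the first two columns, so
\begin{align*}
V_K&=\varepsilon\,[ab]\,(-\nu_a\nu_b)^{r-1}\,V_{K'}\prod_{c\in K'}\nu_c(\tau_c-\tau_b)\\
&=\varepsilon\,[ab]\,z_b^{3-3r}\,V_{K'}\prod_{c\in K'}(z_b-z_c)\ell_{bc}\ell_{cb},
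\end{align*}
by \eqref{eq:delta}. In the three cases of the lemma, the factor indexed by $c$ must be divided by $\ell_{ca}\ell_{cb}$, $\ell_{ac}\ell_{cb}$ and $\ell_{ac}\ell_{bc}$ respectively. The quotients are $z_b(z_b-z_c)$, $z_b\ell_{bc}$ and $z_b\ell_{cb}$, which gives the result.
\end{proof}

Let $d$ be $2m$ or $2m-1$. For a matching $L$ of $\{1,\ldots,d\}$, let $K(L)$ be the set of points of $\{1,\ldots,2m\}$ that $L$ does not cover. Let $\Phi^L$ be the result of applying all $\Pi_{ab}$, $(a,b)\in L$, to $\Phi$. The order does not matter, since the substitutions involve disjoint pairs of variables. If $L=\{(a_1,b_1),\ldots,(a_t,b_t)\}$, repeated use of Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:W}
\Phi^L=W_L\,\Phi_{K(L)}\prod_{(a,b)\in L}\Phi_{ab},\qquad
W_L=\prod_{k=1}^t\Big(z_{b_k}^{k-m}\prod_c w_{a_kb_k}(c)\Big).
\end{equation}
Here $c$ runs over the points of $\{1,\ldots,2m\}$ outside the first $k$ pairs, and every $z_{a_k}$ is replaced by $1-1/z_{b_k}$. Thus $W_L$ is a non-zero Laurent polynomial. It does not contain the $z_{a_k}$, and only the $z_{b_k}$ can have negative exponents.

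\begin{lem}\label{lem:expand}
With $L$ and $L'$ ranging over the matchings of $\{1,\ldots,d\}$, let
$$Q_L=\sum_{L'\supseteq L}(-1)^{|L'|-|L|}\,W_{L'}\,\Phi_{K(L')}\prod_{(a,b)\in L'\setminus L}\Phi_{ab}.$$
Then $Q_L$ has no pole along $\ell_{ab}=0$ for any $a<b\le d$, and
\begin{equation}\label{eq:expand}
\Phi=\sum_LQ_L\prod_{(a,b)\in L}\Phi_{ab}.
\end{equation}
\end{lem}

\begin{proof}
The term of \eqref{eq:expand} indexed by $L$ is $\sum_{L'\supseteq L}(-1)^{|L'|-|L|}\Phi^{L'}$. So the identity holds by inclusion-exclusion.

If $(a,b)\in L$, then $\ell_{ab}$ does not occur in any denominator in $Q_L$. Let $(a,b)\notin L$. By \eqref{eq:W}, $\Phi^{L'}$ can have a pole along $\ell_{ab}=0$ only if $(a,b)\in L'$ or $a,b\in K(L')$. The matchings $L'\supseteq L$ of these two kinds are paired off by adding or removing $(a,b)$. Each such couple contributes $\pm(\Phi^{L'}-\Pi_{ab}\Phi^{L'})$, where $L'$ is its smaller member, and this has no pole there. The product by which we divide to obtain $Q_L$ does not vanish identically on $\ell_{ab}=0$, so $Q_L$ has no pole there either.
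\end{proof}

Now take $d=2m$. By Lemma~\ref{lem:expand}, each $Q_L$ is a Laurent polynomial in the $z_a$. Expanding every $V_K$ along consecutive pairs of columns shows that $Q_L$ is a linear combination, over $\mathbb Q(z_1,\ldots,z_{2m})$, of the products $\prod_{(a,b)\in M'}[ab]$, where $M'$ is a perfect matching of $K(L)$. Choose among these products a basis of their $\mathbb Q$-span. The coordinates of $Q_L$ in this basis are $\mathbb Q$-linear combinations of its coefficients with respect to the $f_c,g_c$, so they are Laurent polynomials. Writing $[ab]=\ell_{ab}\Phi_{ab}$ in \eqref{eq:expand}, we obtain
\begin{equation}\label{eq:perfect}
\Phi=\sum_Mp_M\prod_{(a,b)\in M}\Phi_{ab}
\end{equation}
with Laurent polynomials $p_M$ that do not depend on $n$. Together with Lemma~\ref{lem:phi}, this is the formula of Theorem~\ref{thm:wick}.

It remains to check \eqref{eq:four}. For $m=2$, the Laplace expansion and the Pl\"ucker relation $[13][24]=[12][34]+[14][23]$ give
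$$V_{\{1,2,3,4\}}=\Delta_{12}\Delta_{34}[14][23]-\Delta_{14}\Delta_{23}[12][34].$$
Insert \eqref{eq:four} in the right-hand side of \eqref{eq:perfect}, multiply by $\prod_{a<b}\ell_{ab}$ and eliminate $[13][24]$. The result is the same expression, by \eqref{eq:delta} and the identities
\begin{align*}
\ell_{13}\ell_{24}&=\ell_{12}\ell_{34}+(z_2-z_3)\ell_{41}\\
&=\ell_{14}\ell_{23}+(z_1-z_2)(z_3-z_4)=\ell_{21}\ell_{43}+(z_1-z_4)\ell_{32}.
\end{align*}
This proves Theorem~\ref{thm:wick}. \qed

\section{Completion of the proof of Theorem~\ref{thm:depth}}

Let $m=\lceil d/2\rceil$. We combine Lemmas~\ref{lem:phi} and~\ref{lem:expand}, first applying \eqref{eq:odd} if $d$ is odd. In both cases $N=n+1-\lfloor d/2\rfloor$. For odd $d$, extracting the coefficient of $z_{2m}^0$ amounts to setting $z_{2m}=f_{2m}=0$ and $g_{2m}=1$. This turns each $\ell_{c,2m}$ into $1$. It also leaves $W_L$ non-zero, because $w_{ab}(2m)$ becomes $1-z_b$.

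So for either parity, $Q_L$ is a Laurent polynomial in $z_1,\ldots,z_d$. Each of its monomials contains exactly one of $f_c,g_c$ for every uncovered $c\le d$. There are as many $f$'s as $g$'s if $d$ is even, and one more $f$ if $d$ is odd. If $|L|=\lfloor d/2\rfloor$, then $Q_L=W_L$ for even $d$, and $Q_L=W_Lf_c$ for odd $d$, where $c$ is the uncovered point.

We may assume that no index $i_a$ lies within a fixed distance of $1$ or $n$, since this discards finitely many hyperplanes. The term of \eqref{eq:expand} indexed by $L$ then contributes a fixed linear combination of products. Each product has a factor $\hat A_{N,i_a+s,i_b+t}$ for every $(a,b)\in L$, and a coefficient $[z^{N-i_c-t}]$ of $f$ or $g$ for every uncovered $c$, with bounded shifts $s,t$. By \eqref{eq:fg} and \eqref{eq:omega}, these coefficients of $f$ and $g$ are $\FF$-multiples of $A_{N-2}\beta_N(i_c)/(2N-4)!$ and $\beta_N(i_c)/(2N-3)!$ respectively. By \eqref{eq:single} and \eqref{eq:contig},
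\begin{equation}\label{eq:shift}
\frac{\hat A_{N,i+s,j+t}}{\kappa_N\beta_N(i)\beta_N(j)}
=-P_{N,i+s,j+t}\frac{G(i+s,j+t)}{G(i,j)}\,T_{N,i,j}+\text{(a rational function)},
\end{equation}
where $G(i,j)=\frac{(N+j-i-3)!}{(N-i)!\,(j-1)!}$. Indeed, $G(i,j)/(\beta_N(i)\beta_N(j))$ solves the homogeneous parts of both relations \eqref{eq:contig}. This proves \eqref{eq:normal}, with
$$\gamma_n=A_{N-1}^{1-m}\,\kappa_N^m\,\big((2N-3)!\big)^{2m-d}.$$

Suppose that $|L|=\lfloor d/2\rfloor$, and let $n,i_1,\ldots,i_d$ tend to infinity in fixed generic proportions. Multiplying a monomial of $W_L$ by $z_b$, where $(a,b)\in L$, increases $t$ by $1$ in \eqref{eq:shift}. This multiplies the contribution of the monomial to $R_L$ by a factor asymptotic to $(n+i_b-i_a)/i_b$. For the uncovered point $c$, if there is one, the corresponding factor is $(n^2-i_c^2)/(i_c(2n-i_c))$. Hence $R_L$, divided by the contribution that the monomial $1$ would make, tends to the value of $W_L$ at these factors. They are algebraically independent and $W_L\ne0$, so $R_L\ne0$. This proves part (a).

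\medskip
For part (b), write $T_{ab}=T_{N,i_a,i_b}$ and $\Theta_L=\prod_{c=1}^d\beta_N(i_c)\prod_{(a,b)\in L}T_{ab}$. Equation \eqref{eq:diag} has the form $ET_{ab}=\lambda_{ab}T_{ab}+\mu_{ab}$ with $\lambda_{ab},\mu_{ab}\in\FF$. It follows that
\begin{equation}\label{eq:ETheta}
E\Theta_L=\rho_L\sum_{J\subseteq L}\Theta_{L\setminus J}\prod_{(a,b)\in J}\frac{\mu_{ab}}{\lambda_{ab}},
\end{equation}
where
$$\rho_L=\prod_{(a,b)\in L}\frac{N-i_a}{i_b}\prod_{c\text{ uncovered}}\frac{(N-i_c)(N+i_c-2)}{i_c(2N-2-i_c)}.$$
By induction $\Theta_L\in\HH_{|L|}$. The factor $\gamma_n$ is invariant under $E$ and does not affect depth. So by \eqref{eq:normal} the depth is at most $\lfloor d/2\rfloor$. The lower bound rests on the following lemma.

\begin{lem}\label{lem:norat}
No $R\in\FF$ satisfies $ER=\lambda_{ab}R+\mu_{ab}$.
\end{lem}

\begin{proof}
Regard $R$ as a rational function of $i=i_a$ over the field generated by $N$ and the differences of the indices. Write $j=i_b=i+q$. The equation is
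\begin{multline*}
(N+i-2)(N-j)(N+j-2)\,R(i+1)-i(2N-2-i)(2N-2-j)\,R(i)\\=(N-2)(N-i-j).
\end{multline*}
Suppose that $R$ has a pole in the algebraic closure of this field. Let $x_-$ and $x_+$ be the first and last poles in its class modulo $\mathbb Z$. Then $x_--1$ must be a root of the first coefficient, so it is one of $2-N$, $N-q$, $2-N-q$. Likewise $x_+$ must be a root of the second, so it is one of $0$, $2N-2$, $2N-2-q$. Since $N$ and $q$ are indeterminates, no element of the first list differs by an integer from an element of the second. Hence $R$ is a polynomial. Both $R(i+1)$ and $R(i)$ are multiplied by cubics with leading term $-i^3$, so the left-hand side is zero or has degree at least $3$. But the right-hand side has degree $1$.
\end{proof}

Each $\HH_r$ is stable under $E^{\pm1}$. The quotient $\HH_r/\HH_{r-1}$ is a sum of $E$-stable lines, so it is a semisimple module over the ring generated by $\FF$ and $E^{\pm1}$. Two such lines, with generators on which $E$ acts by $\rho$ and $\rho'$, are isomorphic only if $\rho/\rho'=ER/R$ for some $R\in\FF$. In that case we say that $\rho$ and $\rho'$ have the same \textbf{type}.

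For each $c$, the total exponent of the factors $i_c+t$, $t\in\mathbb Z$, depends only on the type, and so does that of the factors $N-i_c+t$. For $\rho_L$, the first total vanishes exactly when $c$ is the left end of a pair, and the second exactly when $c$ is a right end. So the type of $\rho_L$ determines the left ends and the right ends of $L$. Let
$$L_0=\{(1,2),(3,4),\ldots\},\qquad |L_0|=\lfloor d/2\rfloor.$$
A subset $L$ of $L_0$ is the only matching with its left and right ends. Hence no other matching has the same type.

We claim that $\Theta_L\notin\HH_{r-1}$ whenever $L\subseteq L_0$ and $|L|=r$. This is clear for $r=0$. Let $r\ge1$, suppose that $\Theta_L\in\HH_{r-1}$, and let $L^-=L\setminus\{(a,b)\}$ for some $(a,b)\in L$. By induction, $\Theta_{L^-}$ spans a non-zero $E$-stable line in $\HH_{r-1}/\HH_{r-2}$. By semisimplicity there is an $\FF$-linear projection $\pi$ onto this line that commutes with $E$. It annihilates $\Theta_{L'}$ for every other proper subset $L'$ of $L$, since $\Theta_{L'}$ either lies in $\HH_{r-2}$ or has a different type. Write $\pi(\Theta_L)=R\,\Theta_{L^-}$. Applying $\pi$ to \eqref{eq:ETheta} and using $\rho_L=\lambda_{ab}\rho_{L^-}$, we find $ER=\lambda_{ab}R+\mu_{ab}$. This contradicts Lemma~\ref{lem:norat}, and the claim follows.

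Finally take $r=\lfloor d/2\rfloor$, and consider the image of $\sum_LR_L\Theta_L$ in $\HH_r/\HH_{r-1}$. Its isotypic component with the type of $\rho_{L_0}$ is $R_{L_0}\Theta_{L_0}$. This is non-zero, by part (a) and the claim. So $A_{n,i_1,\ldots,i_d}\notin\HH_{r-1}$, which proves part (b). \qed

\end{document}
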